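\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumpt}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{The Power Envelope of Two Sample Testing in High Dimension\\ and Optimal Maximum Mean Discrepancy Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sample tests based on the maximum mean discrepancy (MMD) need large samples to detect differences in higher moments when the dimension $p$ is large. We determine how much of this cost is unavoidable. Suppose that two distributions first differ in their moment tensors of order $\ell$, by $\delta$ in Frobenius norm. For every $\ell\ge2$ and two samples of size $n$, the minimax power over distributions satisfying a Poincar\'e inequality is asymptotically
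$\Phi\big(n\delta^2/(2\sqrt{2\,\ell!}\,\|\Sigma\|_F^{\ell})-z_\alpha\big)$.
A studentized MMD with a Hermite polynomial kernel attains it in quadratic time. The lower bound comes from a local asymptotic normality theorem that holds around general strongly log-concave distributions and includes regimes with $p\gg n$. The optimal sample size is thus of order $p^{\ell/2}/\delta^2$, whereas the energy distance and the Gaussian kernel at its usual bandwidth can require $p^{\ell-1/2}/\delta^2$. We trace this loss to the bandwidth. Gaussian kernels aggregated over bandwidths near $p^{1/4}$ are optimal for all $\ell$ at once, up to logarithms, and every polynomially larger bandwidth loses a polynomial factor.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$ be independent observations in $\R^p$, and put $N=n+m$. The maximum mean discrepancy \cite{Gretton} and the energy distance \cite{SR} are standard tools for testing $H_0:P=Q$. For fixed $p$ they are consistent against all alternatives. For large $p$ their behavior is quite different. Zhu and Shao \cite{ZS} and Chakraborty and Zhang \cite{CZ} found that, when $p\gg N$, they respond essentially to differences in the mean and in the total variance.

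Gao and Shao \cite{GS} introduced a studentized MMD with a normal null limit as $N,p\to\infty$. They showed that it also detects differences in covariances and in third and fourth cumulants once $N$ exceeds a suitable power of $p$. Yan and Zhang \cite{YZ} computed the asymptotic power under a linear factor model, at all moment orders, for bandwidths of order $p^{1/2}$. This is the order selected by the median heuristic. Both papers describe a hierarchy in which higher moments require larger samples. They leave open whether this hierarchy reflects the difficulty of the problem or a defect of the tests.

We answer this question, with sharp constants. Suppose that the first $\ell-1$ moments agree and that the moment tensors of order $\ell$ differ by $\delta$ in Frobenius norm. We identify the best possible worst-case power as
\begin{equation}\label{eq:env}
\Phi\Big(\frac{nm}{N}\,\frac{\delta^2}{\sqrt{2\,\ell!}\;\|\Sigma\|_F^{\ell}}-z_\alpha\Big),
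\end{equation}
where $\Sigma$ is the covariance matrix. There are three contributions.

First, we construct studentized MMD statistics $T_1,T_2,\dots$, one for each order, and derive their joint normal limit under the null and under local alternatives (Theorem \ref{thm:clt}). The test based on $T_\ell$ has power \eqref{eq:env}. The assumption concerns only the norms of cumulant tensors, and it covers the models of both \cite{GS} and \cite{YZ}.

Second, we prove that no test does better (Theorems \ref{thm:lan} and \ref{thm:minimax}). The bound holds for every $\delta^2=o(p)$, while $\delta^2=O(p)$ for all pairs in the class considered. In particular it covers $\delta\to\infty$, the case studied in \cite{GS}, which bounded perturbations of a density cannot reach.

Third, we show that the usual kernels miss the optimal sample size by a factor $p^{(\ell-1)/2}$, and that changing the bandwidth removes this loss up to logarithms (Theorem \ref{thm:gauss}). The squared bandwidth should be matched to the standard deviation of the squared interpoint distances, rather than to their typical value. Table \ref{tab} compares the sample sizes.

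\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
\hline\hline
 & $\ell=2$ & $\ell=3$ & general $\ell$\\ \hline
Sufficient for the usual kernels \cite{GS} & $p^3/\delta^4$ & $p^5/\delta^4$ & \\
Usual kernels, from the leading term in \cite{YZ} & $p^{3/2}/\delta^2$ & $p^{5/2}/\delta^2$ & $p^{\ell-1/2}/\delta^2$\\
Optimal among all tests (this paper) & $p/\delta^2$ & $p^{3/2}/\delta^2$ & $p^{\ell/2}/\delta^2$\\
\hline\hline
\end{tabular}
\caption{Order of $N$ for detection when $\|\Sigma\|_F^2\asymp p$. The first two rows refer to differences that are not dominated by partial traces or by higher orders.}\label{tab}
\end{table}

The first two orders have a substantial literature. For $\ell=1$ and $\ell=2$, formula \eqref{eq:env} is the local power of the tests of Chen and Qin \cite{CQ} and Li and Chen \cite{LC}. Optimality against mean shifts is discussed in \cite{Ramdas}, and optimality for one-sample covariance testing in \cite{CM,BZ,HPT}. At higher orders, Tang, Han and Zhang \cite{THZ} study one-sample detection of a nonzero cumulant tensor, with a U-statistic test that takes the lower cumulants as known. We are not aware of an earlier power envelope for the two sample problem at any order $\ell\ge3$. Hermite expansions of inner product kernels appear in \cite{CS}, and our statistics are relatives of the Sobolev tests of uniformity on high-dimensional spheres \cite{CPV,EGV}. The importance of the bandwidth for fixed $p$ is shown in \cite{LY,Schrab}.

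Our lower bound uses a Gaussian prior, as in the theory of Ingster and Suslina \cite{IS}. We cancel its normalizing constants by the device of Kiefer and Schwartz \cite{KS}. The resulting alternatives are Gibbs measures of high-temperature spin glasses, and we control them through their Hessians, as is done for spherical models in \cite{GJ}.

Section \ref{sec:mmd} gives the definitions and assumptions. Section \ref{sec:main} states the results, and Section \ref{sec:disc} discusses what remains open. All proofs are in the appendices.

Limits are taken as $n,m,p\to\infty$ with $n/N\to\rho\in(0,1)$, and distributions may vary along the sequence. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Frobenius norm of a matrix or tensor, and $\|\cdot\|_{\op}$ for the operator norm. A law $R$ has mean $\mu_R$, covariance $\Sigma_R$ and cumulant tensors $\kappa_k(R)$. We put $z_\alpha=\Phi^{-1}(1-\alpha)$ and $\nu=nm/N$. The notation $a\gg b$ means $a/b\to\infty$. Positive constants $c,C$ may depend on fixed parameters but not on $n,m,p$.

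\section{Maximum Mean Discrepancy and Moment Discrepancies}\label{sec:mmd}

\subsection{The Sample Maximum Mean Discrepancy}

Let $Z_1,\dots,Z_N$ be the pooled sample, with the $X$'s first. For a symmetric kernel $f$, write $f_{ij}=f(Z_i,Z_j)$ and
\[
\ce^f=\iint f\,d(P-Q)\,d(P-Q),\qquad \ce^f_{n,m}=\sum_{i<j}\iota_{ij}f_{ij}.
\]
Here $\iota_{ij}$ equals $\frac{2}{n(n-1)}$ for two $X$'s, $\frac2{m(m-1)}$ for two $Y$'s, and $-\frac2{nm}$ otherwise. The energy distance corresponds to $f(x,y)=-|x-y|$. We do not require $f$ to be positive definite.

Put $c_{n,m}=\sum_{i<j}\iota_{ij}^2\sim2/\nu^2$. Let $\cv^f_{n,m}$ be the average of $\frac14(f_{ij}-f_{il}-f_{kj}+f_{kl})^2$ over distinct $i,j,k,l$. This is the pooled variance estimator of \cite{GS}, which can be computed from the kernel matrix in $O(N^2)$ operations. Their studentized statistic is
\[
T^f=\ce^f_{n,m}\big/\big(c_{n,m}\cv^f_{n,m}\big)^{1/2}.
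\]
We set a statistic to zero if a denominator in its definition vanishes. Adding terms of the form $u(x)+u(y)$, called \emph{additive} below, changes none of these quantities. Multiplying $f$ by a positive constant does not change $T^f$.

Let $\omega_f(x)=\int f(x,y)\,d(P-Q)(y)$, and let $\tilde f_{ij}$ be $f_{ij}$ centered in each of its two arguments. The Hoeffding decomposition is
\begin{equation}\label{eq:hoeff}
\ce^f_{n,m}-\ce^f=\frac2n\sum_i\{\omega_f(X_i)-\E\omega_f(X_i)\}-\frac2m\sum_j\{\omega_f(Y_j)-\E\omega_f(Y_j)\}+\sum_{i<j}\iota_{ij}\tilde f_{ij}.
\end{equation}
Let $\|f\|_r$ be the largest of the $L^r(R\otimes R')$ norms of $f$ over $R,R'\in\{P,Q\}$. Suppose that $f(x,y)=\ip{\varphi(x)}{\varphi(y)}$ up to additive terms. Then $\ce^f=\|\int\varphi\,d(P-Q)\|^2$, and
\begin{equation}\label{eq:var}
\Var_R\omega_f\le\ce^f\|\Cov_R\varphi\|_{\op}\le\ce^f\|f\|_2,\qquad
\Var(\ce^f_{n,m})\le C\Big(\frac{\ce^f\|f\|_2}N+\frac{\|f\|_2^2}{N^2}\Big).
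\end{equation}
For every kernel, $\E\cv^f_{n,m}\le4\|f\|_2^2$.

\subsection{Moment Discrepancies and Assumptions}

Write $\mu=\mu_P$, $\Sigma=\Sigma_P$ and $s=\|\Sigma\|$. Define
\[
g(x,y)=\frac{\ip{x-\mu}{y-\mu}}s,\qquad \Delta_k=\int(x-\mu)^{\otimes k}\,d(P-Q),\qquad D_k=\ce^{g^k}=\frac{\|\Delta_k\|^2}{s^k}.
\]
Let $h_k$ be the Hermite polynomials, orthonormal for $\mathcal N(0,1)$. Thus $h_1(t)=t$, $h_2(t)=(t^2-1)/\sqrt2$ and $h_3(t)=(t^3-3t)/\sqrt6$. The \emph{signal of order $k$} is
\[
\eta_k=\eta_k(P,Q)=\nu\,\ce^{h_k(g)}/\sqrt2 .
\]
It is a linear combination of $\nu D_1,\dots,\nu D_k$. If the moments of order less than $\ell$ agree, then
\[
\Delta_\ell=\kappa_\ell(P)-\kappa_\ell(Q),\qquad \eta_\ell=\frac{\nu\|\Delta_\ell\|^2}{\sqrt{2\,\ell!}\,s^\ell}.
\]

Fix an integer $L\ge2$.

\begin{assumpt}\label{as}
For $R\in\{P,Q\}$, we have $\|\Sigma_R\|=O(s)$, $\|\Sigma_R\|_{\op}=o(s)$, and $\|\kappa_k(R)\|=o(s^{k/2})$ for $3\le k\le4L$.
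\end{assumpt}

For fixed $K>1$, let $\cp_K$ be the class of laws $R$ on $\R^p$ with $\|\Sigma_R\|^2\ge p/K$ that satisfy the Poincar\'e inequality $\Var_Ru\le K\int|\nabla u|^2dR$ for all locally Lipschitz $u$. In this class $\|\Sigma_R\|_{\op}\le K$ and $\|\Sigma_R\|\asymp\sqrt p$. No independence among coordinates is imposed.

\begin{proposition}\label{prop:ex}
Assumption \ref{as} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $P,Q\in\cp_K$. In fact, the Poincar\'e inequality gives $\|\kappa_k(R)\|^2\le C(k,K)\,p$ for all $k\ge2$.
\item[(ii)] As in \cite{GS}, each law has $b$-dependent coordinates with bounded moments of order $4L$, where $1\le b=o(p)$ and $\|\Sigma_R\|^2\asymp bp$.
\item[(iii)] As in \cite{YZ}, each law is that of a vector $\mu_R+AU$, where $U$ has independent standardized entries with bounded moments of order $4L$, $\|\Sigma_R\|_{\op}=O(1)$ and $\tr\Sigma_R\asymp p$.
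\end{enumerate}
\end{proposition}

\section{Studentized Statistics and Asymptotic Theory}\label{sec:main}

\subsection{Studentized Statistics}

To estimate $g$, set aside $6r$ of the $X$'s, where $r=\lfloor\sqrt n\rfloor$. Let $\hat\mu_1,\hat\mu_2$ be the means of two disjoint groups of $r$ of them. Split the other $4r$ into quadruples $(X_a,X_b,X_c,X_d)$, and let $\hat s^2$ be the average of $\frac14\ip{X_a-X_b}{X_c-X_d}^2$. Put
\[
\hat g(x,y)=\frac{\ip{x-\hat\mu_1}{y-\hat\mu_2}+\ip{x-\hat\mu_2}{y-\hat\mu_1}}{2\hat s},\qquad T_k=T^{h_k(\hat g)},
\]
where $T_k$ is computed from the remaining observations. Two independent centers are used because a single one would shift $\hat g$ by about $\tr\Sigma/(rs)$, which need not be small. The vector $T=(T_1,\dots,T_L)$ is invariant under rigid motions and rescaling. It costs $O(N^2p)$ operations, and no tensor is ever formed.

\subsection{Asymptotic Distributions}

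\begin{theorem}\label{thm:clt}
Suppose that Assumption \ref{as} holds.
\begin{enumerate}
\item[(i)] If $ND_k=O(1)$ for all $k\le L$, in particular under $H_0$, then
\[
(T_1-\eta_1,\dots,T_L-\eta_L)\to^d\mathcal N(0,I_L).
\]
\item[(ii)] If $1\le\ell\le L$, $ND_k=O(1)$ for $k<\ell$, and $ND_\ell\to\infty$, then $T_\ell\to^p\infty$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:clt} places no restriction on the relative growth of $N$ and $p$. By passing to subsequences, it shows that rejecting when $\max_{k\le L}T_k>z_{\alpha/L}$ gives asymptotic level at most $\alpha$, and power tending to one whenever $N\max_{k\le L}D_k\to\infty$. The order of the difference therefore need not be known. For example, take independent standardized coordinates with bounded moments, and a fixed difference in skewness in each coordinate. This is detected as soon as $N\gg\sqrt p$.

\subsection{The Power Envelope}

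The next theorem shows that $T$ carries all the information about a suitable family of alternatives.

\begin{theorem}\label{thm:lan}
Let $P_0$ have density $e^{-V}$, where $V(x)-|x|^2/(2K)$ is convex, with mean $\mu_0$ and covariance $\Sigma_0$ satisfying $\|\Sigma_0\|^2\ge p/K$. Suppose that $N\gg p^{L/2-1}$, and fix $\lambda\in[0,\infty)^L$. There are numbers $\varepsilon\to0$ and priors $\pi_\lambda$ on pairs $(P,Q)$ with the following properties.
\begin{enumerate}
\item[(i)] Almost surely under $\pi_\lambda$, we have $\max_{k\le L}|\eta_k(P,Q)-\lambda_k|\le\varepsilon$ and, for $R\in\{P,Q\}$,
\[
\sup_x\Big\|\nabla^2\log\frac{dR}{dP_0}(x)\Big\|_{\op}\le\varepsilon,\qquad |\mu_R-\mu_0|^2+\|\Sigma_R-\Sigma_0\|\le\varepsilon\|\Sigma_0\|.
\]
\item[(ii)] The density $\Lambda$ of $\int P^{\otimes n}\otimes Q^{\otimes m}\,d\pi_\lambda$ with respect to $P_0^{\otimes N}$ satisfies, under $P_0^{\otimes N}$,
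\[
\Lambda=\exp\big(\ip\lambda T-|\lambda|^2/2\big)+o_p(1).
\]
\item[(iii)] Every test with asymptotic level at most $\alpha\in(0,1)$ at $(P_0,P_0)$ has $\pi_\lambda$-average power at most $\Phi(|\lambda|-z_\alpha)+o(1)$.
\end{enumerate}
\end{theorem}

By (i), the least favorable pairs are themselves strongly log-concave, and Theorem \ref{thm:clt}(i) applies to them. For $\lambda\ne0$, the test $\ip\lambda T>|\lambda|z_\alpha$ attains the bound in (iii) along every sequence of such pairs. The tests covered by the bound may use knowledge of $P_0$ and unlimited computation.

\subsection{Minimax Power}

We now require the lower moments to agree exactly, as in \cite{GS,YZ}. For $\ell\ge2$ and $\tau>0$, let
\[
\mathcal A_\ell(\tau)=\Big\{(P,Q)\in\cp_K^2:\ \Delta_1=\dots=\Delta_{\ell-1}=0,\quad \frac{\nu\|\Delta_\ell\|^2}{\sqrt{2\,\ell!}\,\|\Sigma_P\|^\ell}\ge\tau\Big\}.
\]

\begin{theorem}\label{thm:minimax}
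Fix $\ell\ge2$, $K>1$, $\tau>0$ and $\alpha\in(0,1)$, and let $N\gg p^{\ell/2-1}$. If $\ell$ is odd, suppose also that $n=m$ or that $N\gg p^{(\ell-1)/2}$. Then
\[
\sup_\psi\ \inf_{(P,Q)\in\mathcal A_\ell(\tau)}\E_{P,Q}\psi\longrightarrow\Phi(\tau-z_\alpha),
\]
where the supremum is over all tests with $\sup_{P\in\cp_K}\E_{P,P}\psi\le\alpha$. The test $T_\ell>z_\alpha$ attains this limit, and its size tends to $\alpha$ uniformly over $\cp_K$.
\end{theorem}

\begin{remark}
The condition $N\gg p^{\ell/2-1}$ omits only a boundary case. By Proposition \ref{prop:ex}(i), all pairs in $\mathcal A_\ell(\tau)$ have $\|\Delta_\ell\|^2\le Cp$. Hence the class is eventually empty if $N=o(p^{\ell/2-1})$. The extra condition for odd $\ell$ serves only to make the matching exact. Without it, Theorem \ref{thm:lan} gives the same envelope for alternatives with $ND_k\to0$ for $k<\ell$.
\end{remark}

\subsection{The Gaussian Kernel and Its Bandwidth}

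Let $k_\gamma(x,y)=\exp\{-|x-y|^2/(2\gamma^2)\}$. Put $q=\lceil\log(Np)\rceil$ and
\[
\gamma_j^2=4q^3\sqrt p/j\quad(1\le j\le4q^2),\qquad \psi_G=\mathbf 1\Big\{\max_jT^{k_{\gamma_j}}>2q/\sqrt\alpha\Big\}.
\]
This is an aggregated test in the spirit of \cite{Schrab}. All its bandwidths are within a logarithmic factor of $p^{1/4}$, and it depends on neither $\ell$ nor $K$.

\begin{theorem}\label{thm:gauss}
Fix $\ell\ge2$ and $K>1$.
\begin{enumerate}
\item[(i)] The test $\psi_G$ has level at most $\alpha$ for every null distribution and all $n,m\ge2$. Its power tends to one whenever $P,Q\in\cp_K$ have equal means and
\[
N\|\Delta_\ell\|^2\gg p^{\ell/2}\log^{3\ell+1}(Np).
\]
\item[(ii)] There are $P,Q\in\cp_K$, with equal moments of order less than $\ell$ and with $\|\Delta_\ell\|$ a positive constant, for which $T^f\to^d\mathcal N(0,1)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $f(x,y)=-|x-y|$ and $N=o(p^{\ell-1/2})$;
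\item[(b)] $f=k_\gamma$, $\gamma^2\gg\sqrt p$, and $N=o\big(p^{\ell/2}(\gamma^2/\sqrt p)^{\ell-1}\big)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:minimax}, the rate in (i) is optimal up to the logarithm. In (ii), the power of the test $T^f>z_\alpha$ tends to $\alpha$. For $\gamma^2\asymp p$, both conditions in (ii) read $N=o(p^{\ell-1/2})$, in agreement with \cite{YZ}. For instance, a fixed change in the third moment of one coordinate is found by $T_3$ once $N\gg p^{3/2}$. The energy test can miss it whenever $N=o(p^{5/2})$.

\section{Discussion}\label{sec:disc}

Higher moments are intrinsically harder to compare in high dimension, but each additional order costs a factor $p^{1/2}$ in sample size. The usual kernels pay a factor $p$. The studentization of Gao and Shao can be kept unchanged: with the kernel $h_\ell(\hat g)$ it gives an asymptotically minimax test, including the constant.

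Several questions remain. We have not determined the envelope at the boundary $N\asymp p^{\ell/2-1}$, or for orders that grow with $p$. We do not know whether the logarithmic factor in Theorem \ref{thm:gauss}(i) can be removed. The critical value of $\psi_G$ is conservative, and we have not studied the finite-sample performance of either procedure.

\appendix

\section{Proofs of Main Results}

We use the following standard facts; see \cite{BGL}. If $R$ has Poincar\'e constant $K$ and $u$ is $1$-Lipschitz, then $\|u-\int u\,dR\|_{L^j(R)}\le Cj\sqrt K$ for $j\ge1$. The inequality tensorizes. Multiplying $R$ by a density with values in $[1-\epsilon,1+\epsilon]$ multiplies its constant by at most $(1+\epsilon)/(1-\epsilon)$. If $V-|x|^2/(2K)$ is convex, then $e^{-V}$ has Poincar\'e constant at most $K$, and $1$-Lipschitz functions are sub-Gaussian with variance proxy $K$. Lemmas \ref{lem:wick}--\ref{lem:field} are in Appendix \ref{app:aux}.

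\subsection{Proof of Proposition \ref{prop:ex}}

(i) Define the Appell tensors $A_k$ by $e^{\ip zx}/\E e^{\ip zX}=\sum_k\ip{A_k(x)}{z^{\otimes k}}/k!$ for small $z$, where $X\sim R$. For $k\ge1$ and a symmetric tensor $B$, comparison of coefficients gives
\[
\E A_k(X)=0,\qquad\partial_i\ip B{A_k}=k\ip{B_{i\cdot}}{A_{k-1}},\qquad\E[X\otimes A_k(X)]=\kappa_{k+1}(R).
\]
Iterating the Poincar\'e inequality yields $\E\ip B{A_k(X)}^2\le K^k(k!)^2\|B\|^2$. By Cauchy--Schwarz, each of the $p$ slices of $\kappa_{k+1}(R)$ has squared norm at most $K^{k+1}(k!)^2$. Since $s\asymp\sqrt p$, the assumption follows.

(ii) The tensor $\kappa_k(R)$ has $O(pb^{k-1})$ nonzero entries, all bounded. Thus $\|\kappa_k(R)\|^2/s^k=O((b/p)^{k/2-1})$. Also $\|\Sigma_R\|_{\op}=O(b)=o(s)$.

(iii) Here $\|\kappa_k(R)\|^2\le C\sum_{i,j}|(A^\top A)_{ij}|^k\le C\|\Sigma_R\|_{\op}^{k-2}\|\Sigma_R\|^2$ and $\|\Sigma_R\|^2\asymp p$. \qed

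\subsection{Proof of Theorem \ref{thm:clt}}

Translate so that $\mu=0$. We first treat (i), and (ii) with $\ell\ge2$. In case (i) put $\ell=L$. Let $D=D_1+\dots+D_\ell$. Since $D_1\to0$, the normalized moment tensors $m_k(R)$ of Lemma \ref{lem:wick} are bounded.

\emph{The effect of estimation.} Put $b=(\hat\mu_1+\hat\mu_2)/2$, $\beta(x)=-\ip bx/s$ and $\beta_0=\ip{\hat\mu_1}{\hat\mu_2}/s$. Then
\[
\hat g(x,y)=(s/\hat s)\{g(x,y)+\beta(x)+\beta(y)+\beta_0\}.
\]
We have $\E\beta_0^2=r^{-2}$. The ratio $\hat s^2/s^2$ has mean one and variance $O(1/r)$. The cumulants of $b$ are $(2r)^{1-k}\kappa_k(P)$, so the moment--cumulant formula gives
\begin{equation}\label{eq:b}
\|\E b^{\otimes k}\|=o(s^{k/2}),\qquad1\le k\le4L.
\end{equation}
Hence $\E\int\beta^{4L}dR=s^{-2L}\ip{\E b^{\otimes4L}}{m_{4L}(R)}\to0$.

For $k\le\ell$, the difference $f_k=h_k(\hat g)-h_k(g)$ is a linear combination of the terms $g(x,y)^j\beta(x)^a\beta(y)^{a'}$ with $j+a+a'\le k$. The coefficients are $O_p(1)$, and they are $o_p(1)$ when $a=a'=0$. By H\"older's inequality, $\|f_k\|_4=o_p(1)$.

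Define
\[
\varphi_{j,a}(x)=\beta(x)^ax^{\otimes j}/s^{j/2},\qquad v_{j,a}=\int\varphi_{j,a}\,d(P-Q).
\]
Up to the factor $\pm s^{-a-j/2}$, the tensor $v_{j,a}$ is the contraction of $\Delta_{j+a}$ with $b^{\otimes a}$. Thus $\|v_{j,0}\|^2=D_j$, and for $a\ge1$,
\[
\E\|v_{j,a}\|^2\le D_{j+a}\,s^{-a}\|\E b^{\otimes2a}\|=o(D)
\]
by \eqref{eq:b}. The term indexed by $(j,a,a')$ contributes $\ip{v_{j,a}}{v_{j,a'}}$ to $\ce^{f_k}$. It contributes $\beta(x)^a\ip{\varphi_{j,0}(x)}{v_{j,a'}}$ to $\omega_{f_k}(x)$, and the $L^2(R)$ norm of this function is at most $\|\beta^a\|_{L^4(R)}\|m_{4j}(R)\|^{1/4}\|v_{j,a'}\|$. Therefore
\begin{equation}\label{eq:pilot}
\|f_k\|_4=o_p(1),\qquad\ce^{f_k}=o_p(D),\qquad\Var_R\omega_{f_k}=o_p(D).
\end{equation}

\emph{Part (i).} Now $D=O(1/N)$. By Lemma \ref{lem:wick}(iii) and \eqref{eq:var}, $\Var_R\omega_{g^j}=o(D)$ for $j\le L$. Every subsequence has a further subsequence along which \eqref{eq:pilot} holds almost surely. Conditionally on the observations set aside, Lemma \ref{lem:clt} then applies to $\sum_ka_kh_k(\hat g)$ for each fixed $a\ne0$. In particular, each variance estimator tends to one. Moreover $\ce^{h_k(\hat g)}/\sqrt{c_{n-6r,m}}=\eta_k+o_p(1)$. The Cram\'er--Wold device proves (i).

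\emph{Part (ii).} For $\ell\ge2$ we have $D\sim D_\ell$, so $\ce^{h_\ell(\hat g)}=(1+o_p(1))D_\ell/\sqrt{\ell!}$. By \eqref{eq:var} and \eqref{eq:pilot}, the right side of \eqref{eq:hoeff} is $O_p(\sqrt{D/N}+1/N)=o_p(D)$. The variance estimator is $O_p(1)$. Hence $T_\ell\to^p\infty$.

For $\ell=1$, the statistic is $T^g$ computed on the remaining observations. The doubly centered kernel is bounded in $L^2$, $\Var_R\omega_g=o(D_1)$, and the variance estimator is $O_p((1+D_1)^2)$. The conclusion follows because $ND_1/(1+D_1)\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:lan}}\label{app:lan}

Translate and rotate so that $\mu_0=0$ and $\Sigma_0$ is diagonal. Put $s_0=\|\Sigma_0\|\asymp\sqrt p$ and $g_0(x,y)=\ip xy/s_0$. Write $\ip\cdot\cdot_0$ and $\|\cdot\|_0$ for the inner product and norm of $L^2(P_0\otimes P_0)$.

\emph{Step 1: the alternatives.} Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ that equals one on $[0,2]$ and zero on $[4,\infty)$. Let $\chi(x)=\chi_0(|x|^2/(Kp))$. Let $e_k$ be the $k$th elementary symmetric polynomial and $x\circ y=(x_iy_i)_{i\le p}$. Define
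\[
f(x,y)=\chi(x)\chi(y)\sum_{k=1}^L\lambda_k\sqrt{k!}\,\frac{e_k(x\circ y)}{s_0^k},\qquad\Gamma=\frac{\sqrt2}\nu f.
\]
Then $\Gamma(x,y)=\ip{\Psi(x)}{\Psi(y)}$, where the coordinates of $\Psi(x)$ are constant multiples of $\chi(x)\prod_{i\in A}x_i$ for $1\le|A|\le L$. The map $\Psi$ is smooth and bounded. Put
\[
H_\theta=\ip\theta\Psi,\qquad E_{\theta,a}(x)=\exp\{aH_\theta(x)-a^2\Gamma(x,x)/2\},\qquad M_{\theta,a}=\int E_{\theta,a}\,dP_0,
\]
and $dR_{\theta,a}=M_{\theta,a}^{-1}E_{\theta,a}\,dP_0$. Our alternatives are
\[
(P_\theta,Q_\theta)=(R_{\theta,m/N},\,R_{\theta,-n/N}).
\]

Let $w_i=m/N$ for $i\le n$ and $w_i=-n/N$ for $i>n$. Then $\sum w_i=0$ and $\sum w_i^2=\nu$. Take $Z_1,\dots,Z_N$ iid from $P_0$ and an independent standard Gaussian vector $\xi$, and set
\[
\theta^*=\xi+\sum_iw_i\Psi(Z_i).
\]
Lemma \ref{lem:field} describes the measures indexed by $\theta^*$.

\emph{Step 2: a set of good parameters.} Let $a$ be bounded. Since $\ip1f_0\to0$, parts (iii) and (iv) of Lemma \ref{lem:field} with $\varphi=1$ give $M_{\theta^*,a}=1+o_p(N^{-1/2})$. Now let $\varphi$ be any map whose kernel $k(x,y)=\ip{\varphi(x)}{\varphi(y)}$ satisfies $\|k\|_0=O(1)$. Then $\|\int\varphi\,dP_0\|=O(1)$, and the same two parts give
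\begin{gather}
\int\varphi\,dR_{\theta^*,a}=\int\varphi\,dP_0+a\int\varphi H_{\theta^*}\,dP_0+o_p(N^{-1/2})=\int\varphi\,dP_0+O_p(N^{-1/2}),\label{eq:lin}\\
\frac\nu{\sqrt2}\Big\|\int\varphi\,d(P_{\theta^*}-Q_{\theta^*})\Big\|^2=\ip kf_0+o_p(1).\label{eq:sig}
\end{gather}

Apply this to $\varphi=x^{\otimes j}/s_0^{j/2}$ for $j\le L$. By linearity in the kernel and Lemmas \ref{lem:wick} and \ref{lem:field}(i), we get $\nu\ce^{h_j(g_0)}/\sqrt2\to^p\lambda_j$. By \eqref{eq:lin}, both measures have $|\mu_R|^2/s_0=O_p(1/N)$ and $\|\Sigma_R-\Sigma_0\|=o_p(s_0)$. The normalized moment differences about zero are $O_p(N^{-1/2})$. By the binomial formula, recentering at the mean of $P_{\theta^*}$ changes them by $O_p(1/N)$. Hence $\eta_j(P_{\theta^*},Q_{\theta^*})\to^p\lambda_j$. Taking $k=f$ in \eqref{eq:sig} also gives $\nu\ce^f\to^p\sqrt2|\lambda|^2$.

Combine these facts with Lemma \ref{lem:field}(ii). There are $\varepsilon\to0$ and deterministic Borel sets $G$, with $\mathbb P(\theta^*\in G)\to1$, such that each $\theta\in G$ gives a pair satisfying (i) and $\nu\ce^f\le\sqrt2|\lambda|^2+1$.

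\emph{Step 3: the likelihood ratio.} Let $\pi_\lambda$ be the law of $(P_\theta,Q_\theta)$ when $\theta$ has density proportional to
\[
\mathbf 1_G(\theta)\,M_{\theta,m/N}^{\,n}\,M_{\theta,-n/N}^{\,m}\,e^{-|\theta|^2/2}.
\]
This function is integrable because $\Psi$ is bounded. The factors $M$ cancel against those in the likelihood. Completing the square gives the exact formula
\begin{equation}\label{eq:LR}
\Lambda=A\,e^U\,\Pi,\qquad U=\sum_{i<j}w_iw_j\Gamma(Z_i,Z_j),\qquad\Pi=\mathbb P(\theta^*\in G\mid Z_1,\dots,Z_N),
\end{equation}
where $A$ is nonrandom. We have $\Pi\le1$, and $\Pi\to^p1$ under the null.

Let $\bar f_X$ and $\bar f_Y$ be the averages of $f$ over distinct pairs within each sample. Then
\begin{equation}\label{eq:U}
U=\frac\nu{\sqrt2}\Big(\ce^f_{n,m}-\frac{\bar f_X}n-\frac{\bar f_Y}m\Big).
\end{equation}
Under the null, $\bar f_X,\bar f_Y\to^p0$. By Lemma \ref{lem:field}(i) and the proof of Theorem \ref{thm:clt}, both $U$ and $\ip\lambda T$ equal, up to $o_p(1)$, weighted sums over pairs of the doubly centered kernel $\sum_k\lambda_kh_k(g_0)$. These summands are uncorrelated. Since $r=o(N)$, the squared differences between the two sets of weights sum to $o(1)$. Thus
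\[
U=\ip\lambda T+o_p(1)\to^dU_\infty\sim\mathcal N(0,|\lambda|^2).
\]

\emph{Step 4: the constant $A$.} For $\theta\in G$, both measures have Poincar\'e constant at most $2K$ and $|\mu_R|^2\le s_0$. Proposition \ref{prop:ex}(i) and the moment--cumulant formula give $\|\int x^{\otimes2k}dR\|\le Cs_0^k$. Expanding the square and applying Cauchy--Schwarz,
\[
\iint e_k(x\circ y)^2\,dR\,dR'\le\Big\|\int x^{\otimes2k}dR\Big\|\,\Big\|\int y^{\otimes2k}dR'\Big\|.
\]
So $\|f\|_2\le C$. By \eqref{eq:var} and \eqref{eq:U}, $\E_{P_\theta,Q_\theta}U^2\le C$ uniformly over $G$. Write $\E_0$ for expectation under the null. For every $t>0$, Chebyshev's inequality now gives
\[
1-C/t^2\le A\,\E_0\big[e^U\Pi\,\mathbf 1\{U\le t\}\big]\le1.
\]
The expectation tends to $\E[e^{U_\infty}\mathbf 1\{U_\infty\le t\}]$. Letting $t\to\infty$ shows that $A\to e^{-|\lambda|^2/2}$. With \eqref{eq:LR}, this proves (ii).

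Both $\Lambda$ and its weak limit have mean one, so $\Lambda$ is uniformly integrable. Put $t=\exp(|\lambda|z_\alpha-|\lambda|^2/2)$. A test $\psi$ as in (iii) satisfies
\[
\E_0[\psi\Lambda]\le t\,\E_0\psi+\E_0(\Lambda-t)_+\le\Phi(|\lambda|-z_\alpha)+o(1).
\]
This proves (iii). \qed

\subsection{Proof of Theorem \ref{thm:minimax}}

\emph{Attainment.} Theorem \ref{thm:clt} with $L=\ell$ applies to every sequence in $\cp_K^2$. So the size of $T_\ell>z_\alpha$ tends to $\alpha$ uniformly. Along any sequence in $\mathcal A_\ell(\tau)$, pass to a subsequence on which $\eta_\ell$ converges in $[\tau,\infty]$. The power then has limit at least $\Phi(\tau-z_\alpha)$. Using $z_{\alpha'}$ with $\alpha'<\alpha$, and letting $\alpha'\uparrow\alpha$, gives the same lower bound for the supremum over tests of level at most $\alpha$.

\emph{Optimality.} Fix $\tau'>\tau$. Use the construction of Section \ref{app:lan} with $P_0=\mathcal N(0,I_p)$, $L=\ell$ and $\lambda=(0,\dots,0,\tau')$. We correct its lower moments by a statistically negligible amount.

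Let $j=\ell-1$ if $N\gg p^{(\ell-1)/2}$, and $j=\ell-2$ otherwise. Let $\mathcal U$ be the space of polynomials of degree at most $j$. Its dimension $d$ satisfies $\sqrt d/N\to0$. Let $\varphi$ list an orthonormal basis of $\mathcal U$ in $L^2(P_0)$, with kernel $k$, so that $\|k\|_0=\sqrt d$.

A monomial of degree less than $\ell$ omits some coordinate of each set $A$ with $|A|=\ell$. Changing the sign of that coordinate shows that $H_\theta$ is orthogonal to $\mathcal U$. Lemma \ref{lem:field}(iii) therefore gives, for bounded $a$,
\begin{equation}\label{eq:low}
\Big\|\int\varphi\,(E_{\theta^*,a}-1)\,dP_0\Big\|^2=O_p(\sqrt d/N^2)=o_p(1/N).
\end{equation}
The map $\varphi\varphi^\top$ has kernel $k^2$, and $\|k^2\|_0\le Cd$ by Gaussian hypercontractivity. The same lemma gives, in Frobenius norm,
\begin{equation}\label{eq:gram}
\int\varphi\varphi^\top E_{\theta^*,a}\,dP_0=I_d+aB+o_p(1),\qquad B=\int\varphi\varphi^\top H_{\theta^*}\,dP_0.
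\end{equation}
The left side is positive semidefinite. Taking $a=\pm a_0$ for an arbitrarily large fixed $a_0$ shows that $\|B\|_{\op}=o_p(1)$.

By \eqref{eq:low} and \eqref{eq:gram}, we may shrink $G$, keeping $\mathbb P(\theta^*\in G)\to1$, so that
\[
\Big|\int u\,d(P_0-R)\Big|\le o(N^{-1/2})\,\|u\|_{L^2(R)}
\]
uniformly over $u\in\mathcal U$, $\theta\in G$ and $R\in\{P_\theta,Q_\theta\}$. Steps 3 and 4 of Section \ref{app:lan} are unaffected.

For a log-concave law and a polynomial of degree at most $j$, one has $\|u\|_{L^2}\le C(j)\|u\|_{L^1}$, with a constant independent of the dimension \cite{CW}. By the Hahn--Banach theorem there is thus a function $\zeta$ with
\[
\|\zeta\|_\infty=o(N^{-1/2}),\qquad\int u\zeta\,dR=\int u\,d(P_0-R)\quad\text{for all }u\in\mathcal U.
\]
Then $R'=(1+\zeta)R$ is a probability measure with the same moments as $P_0$ up to order $j$. Let $P',Q'$ be the corrected measures.

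If $j=\ell-2$, we must still match order $\ell-1$. For even $\ell$, each $R$ is invariant under $x\mapsto-x$, and we replace $\zeta$ by its even part. The moments of order $\ell-1$ then vanish. For odd $\ell$ and $n=m$, the measure $Q_\theta$ is the reflection of $P_\theta$, and we take $Q'$ to be the reflection of $P'$. Their moments of the even order $\ell-1$ then agree.

The corrected measures have Poincar\'e constant at most $1+o(1)$. For $i\le\ell$,
\[
s_0^{-i}\Big\|\int x^{\otimes i}\zeta\,dR\Big\|^2=\iint g_0(x,y)^i\zeta(x)\zeta(y)\,dR\,dR\le C\|\zeta\|_\infty^2=o(1/N).
\]
Hence $\|\Sigma_{R'}\|^2\sim p$ and $\eta_\ell(P',Q')\to\tau'$, so eventually $(P',Q')\in\mathcal A_\ell(\tau)$. Finally, $\chi^2(R'\|R)=o(1/N)$. The correction therefore changes the joint law of the data by $o(1)$ in total variation.

Given any sequence of level $\alpha$ tests, Theorem \ref{thm:lan}(iii) provides $\theta\in G$ at which the power is at most $\Phi(\tau'-z_\alpha)+o(1)$. The same bound holds at the corrected pair. Let $\tau'\downarrow\tau$. The argument also applies to tests of asymptotic level $\alpha$, such as $T_\ell>z_\alpha$. \qed

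\subsection{Proof of Theorem \ref{thm:gauss}}

\emph{Level.} Under $H_0$, both $(\ce^f_{n,m})^2$ and $c_{n,m}\cv^f_{n,m}$ have mean $c_{n,m}\E\tilde f_{12}^2$. A symmetric statistic is determined by its expectations under all finitely supported iid laws \cite{Halmos}. Hence the average of $(\ce^f_{n,m})^2$ over all permutations of the data equals $c_{n,m}\cv^f_{n,m}$. It follows that $\E(T^f)^2\le1$. Chebyshev's inequality and a union bound give the level.

\emph{Power.} Let the common mean be zero and put $\delta=\|\Delta_\ell\|$. Lemma \ref{lem:wick}(i) gives $\delta^2\le Cp^{\ell/2}$. The hypothesis thus implies $N\gg q$, and eventually $\delta\ge N^{-1/2}$. Define
\[
v=\min(\tr\Sigma_P,\tr\Sigma_Q),\qquad a(x)=\frac{|x|^2-v}{2\sqrt p},\qquad f_t(x,y)=\exp\Big\{-t\,\frac{|x-y|^2-2v}{2\sqrt p}\Big\}.
\]
For $t_j=j/(4q^3)\le1/q$, the kernel $f_{t_j}$ is a positive multiple of $k_{\gamma_j}$. Since $f_t(x,y)=e^{-ta(x)-ta(y)}e^{t\ip xy/\sqrt p}$,
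\begin{equation}\label{eq:series}
\ce^{f_t}=\sum_{k\ge0}\frac{t^k}{k!\,p^{k/2}}\Big\|\int e^{-ta(x)}x^{\otimes k}\,d(P-Q)\Big\|^2.
\end{equation}

Let $Z$ be one observation or the difference of two independent ones. Put $\bar r=\E|Z|=O(\sqrt p)$ and $A=(|Z|^2-\E|Z|^2)/\sqrt p$. Then
\[
\sqrt p\,A=2\bar r(|Z|-\bar r)+(|Z|-\bar r)^2-\Var|Z|.
\]
Concentration of $|Z|$ gives $\|A\|_{L^i}\le C(i+i^2/\sqrt p)$ and $\E e^{cA_-}\le C$, where $A_-$ is the negative part. It follows that $\|f_t\|_2\le C$ and $\|e^{ta_-}\|_{L^4(R)}\le C$, uniformly for $0\le t\le1/q$.

Suppose first that $|\tr\Sigma_P-\tr\Sigma_Q|\ge2q\sqrt p$, and take $t=1/q$. Under the law with the smaller trace, $\E e^{-ta}\ge1$ by Jensen's inequality. Under the other law, $\E e^{-ta}\le e^{-1}+o(1)$. The term $k=0$ in \eqref{eq:series} eventually gives $\ce^{f_t}\ge1/4$.

Otherwise $\|a\|_{L^{2q}(R)}\le C(q+q^2/\sqrt p)$ for both laws. Put
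\[
F(t)=\delta^{-1}\int\ip{\Delta_\ell}{x^{\otimes\ell}}e^{-ta(x)}\,d(P-Q),\qquad\text{so that }F(0)=\delta.
\]
Replace $e^{-ta}$ by its Taylor polynomial of degree $q-1$, and call the result $F_q(t)$. The pointwise error is at most $|ta|^qe^{ta_-}/q!$. H\"older's inequality and $q\ge\log(Np)$ give
\[
\sup_{0\le t\le1/q}|F(t)-F_q(t)|\le Cp^{\ell/2}\big(C/q+C/\sqrt p\big)^q=o(\delta).
\]
Markov's inequality for polynomials gives $|F_q'|\le2q^3\max_{[0,1/q]}|F_q|$ on $[0,1/q]$. Every point of this interval is within $1/(4q^3)$ of some $t_j$. Hence $\max_j|F_q(t_j)|\ge\delta/2$, and eventually $|F(t_j)|\ge\delta/3$ for some $j$. The term $k=\ell$ in \eqref{eq:series} gives
\[
\ce^{f_{t_j}}\ge c\,\delta^2q^{-3\ell}p^{-\ell/2}.
\]

In both cases there is a nonrandom index $j$ with $N\ce^{f_{t_j}}\gg q$. By \eqref{eq:var}, $\ce^{f_{t_j}}_{n,m}/\ce^{f_{t_j}}\to^p1$. The variance estimator is $O_p(1)$. Thus $T^{k_{\gamma_j}}/q\to^p\infty$, which proves (i).

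\emph{Part (ii).} Choose a bounded function $u$ on $\R$ that is orthogonal to $1,\dots,x^{\ell-1}$ under $\mathcal N(0,1)$, but not to $x^\ell$. One example is the orthogonal polynomial of degree $\ell$ for the Gaussian weight on $[-1,1]$, extended by zero. Let $P=\mathcal N(0,I_p)$ and $dQ=(1+\epsilon u(x_1))\,dP$. For a small fixed $\epsilon>0$, both laws lie in $\cp_K$ and have the required moments.

The kernel $S(x,y)=(2p-|x-y|^2)/(2\sqrt p)$ equals $g$ up to additive terms. After increasing affine transformations, the kernels in (a) and (b) become
\[
f_a=\sqrt2\big(\sqrt{2p}-|x-y|\big)=\frac{2S}{1+|x-y|/\sqrt{2p}},\qquad f_b=\frac{e^{tS}-1}t,\quad t=\frac{\sqrt p}{\gamma^2}\to0.
\]
Under $P\otimes P$, the variable $S$ has the law of $(p-\chi^2_p)/\sqrt p$. Since $dQ/dP$ is bounded, $\|f_a-S\|_4\to0$ and $\|f_b-S\|_4\to0$.

The characteristic functions of $P$ and $Q$ differ at $\xi$ by at most $C|\xi_1|^\ell\exp(-\sum_{i\ge2}\xi_i^2/2)$. Average the squared difference over $\xi\sim\mathcal N(0,wI_p)$, where $w=\gamma^{-2}$. For every $\gamma>0$ this gives
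\[
\ce^{k_\gamma}\le Cw^\ell(1+2w)^{-(p-1)/2}.
\]
In case (b), $pw^2\to0$, so $\ce^{f_b}=t^{-1}e^{pw}\ce^{k_\gamma}\le Cw^{\ell-1}/\sqrt p$. In case (a), the identity $|z|=(2\pi)^{-1/2}\int_0^\infty(1-e^{-w|z|^2/2})w^{-3/2}dw$ gives
\[
\ce^{f_a}\le C\int_0^\infty w^{\ell-3/2}(1+2w)^{-(p-1)/2}\,dw=O(p^{1/2-\ell}).
\]
In both cases $N\ce^f\to0$. Both kernels are positive semidefinite up to additive terms, so \eqref{eq:var} gives $N\Var_R\omega_f\to0$. Lemma \ref{lem:clt} with $h=h_1$ completes the proof. \qed

\section{Auxiliary Results}\label{app:aux}

\subsection{Lemmas Regarding the Test Statistics}

\begin{lemma}\label{lem:wick}
Suppose that Assumption \ref{as} holds and $D_1\to0$. For $R\in\{P,Q\}$, put $m_k(R)=s^{-k/2}\int(x-\mu)^{\otimes k}dR$.
\begin{enumerate}
\item[(i)] $\|m_k(R)\|=O(1)$ for $k\le4L$. Consequently $\|g\|_{4L}=O(1)$.
\end{enumerate}
Suppose also that $D_2\to0$.
\begin{enumerate}
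\item[(ii)] Let $Z_1,\dots,Z_4$ be independent, each with law $P$ or $Q$. Every mixed moment of $(g(Z_i,Z_j))_{i<j}$ in which each index occurs at most $4L$ times converges to the corresponding moment of independent $\mathcal N(0,1)$ variables.
\item[(iii)] $\|\Cov_R\{(x-\mu)^{\otimes j}/s^{j/2}\}\|_{\op}\to0$ for $j\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moment--cumulant formula writes $m_k(R)$ as a finite sum of tensor products of normalized cumulants, with permuted indices. Factors of order two are bounded in norm, and all other factors tend to zero. This proves (i), since $\iint g^k\,dR\,dR'=\ip{m_k(R)}{m_k(R')}$. If $D_2\to0$, then $\|\Sigma_Q-\Sigma\|=o(s)$, so $m_k(R)-m_k(\mathcal N(\mu,\Sigma))\to0$ in norm.

A mixed moment in (ii) is a complete contraction of four such tensors, in which no tensor is contracted with itself. By repeated use of Cauchy--Schwarz, such a contraction is bounded by the product of the norms. We may therefore assume that all $Z_i$ have law $\mathcal N(\mu,\Sigma)$.

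View the factors $g(Z_i,Z_j)$ as the edges of a multigraph. Wick's formula pairs the edges at each vertex, and this splits them into closed walks. A walk of length $i\ge2$ contributes $\tr\{(\Sigma/s)^i\}$. This equals one for $i=2$, and is at most $(\|\Sigma\|_{\op}/s)^{i-2}\to0$ otherwise. The limit thus counts the ways to pair parallel edges, which is the claimed Gaussian moment.

For (iii), the fourth power of the operator norm is at most the trace of the fourth power. That trace is $\E[\tilde f_{12}\tilde f_{23}\tilde f_{34}\tilde f_{41}]$, where $f=g^j$ and all $Z_i\sim R$. By (ii), $\tilde f$ differs by $o(1)$ in $L^2$ from $g^j-\E\xi^j$, where $\xi\sim\mathcal N(0,1)$. The expectation of such a cyclic product is bounded by the product of the four $L^2$ norms, so we may make this replacement. By (ii) again, the expectation tends to zero.
\end{proof}

\begin{lemma}\label{lem:clt}
Suppose that Assumption \ref{as} holds and $D_1+D_2\to0$. Let $h=\sum_{k=1}^La_kh_k$ with fixed $a\ne0$. Let $f$ be symmetric kernels such that, after removing additive terms, $\|f-h(g)\|_4\to0$. If $N\Var_R\omega_f\to0$ for $R\in\{P,Q\}$, then
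\[
(\ce^f_{n,m}-\ce^f)/\sqrt{c_{n,m}}\to^d\mathcal N(0,|a|^2),\qquad\cv^f_{n,m}\to^p|a|^2.
\]
\end{lemma}

\begin{proof}
Removing additive terms changes $\omega_f$ only by a constant, so assume that they are absent. The linear terms in \eqref{eq:hoeff} are $o_p(1/N)$. Put $W_{ij}=\iota_{ij}\tilde f_{ij}/\sqrt{c_{n,m}}$.

By Lemma \ref{lem:wick}(ii), the conditional means of $h(g)$ given one argument tend to zero in $L^2$. Hence $\tilde f_{ij}-h(g(Z_i,Z_j))\to0$ in $L^2$. As in the preceding proof, uniformly over distinct indices,
\[
\E\tilde f_{ij}^2\to|a|^2,\qquad\E\tilde f_{ij}^4=O(1),\qquad\E[\tilde f_{ij}\tilde f_{jk}\tilde f_{kl}\tilde f_{li}]\to0.
\]
Since $\iota_{ij}/\sqrt{c_{n,m}}=O(1/N)$, sums over distinct indices satisfy
\[
\sum\E W_{ij}^4=O(N^{-2}),\qquad\sum\E W_{ij}^2W_{ik}^2=O(N^{-1}),\qquad\sum|\E W_{ij}W_{jk}W_{kl}W_{li}|=o(1).
\]
De Jong's theorem \cite[Proposition 3.2]{deJong} states that a sum of degenerate pair terms in independent variables is asymptotically normal if these three sums are of smaller order than its squared variance. Here the variance tends to $|a|^2$, which proves the first claim.

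Each summand of $\cv^f_{n,m}$ has mean $|a|^2+o(1)$ and bounded second moment. Summands with disjoint indices are independent, so $\Var(\cv^f_{n,m})=O(1/N)$.
\end{proof}

\subsection{A Lemma Regarding the Least Favorable Alternatives}

\begin{lemma}\label{lem:field}
Use the setting of Section \ref{app:lan}, and let $a$ be bounded. Let $\varphi$ be a nonrandom, square integrable map into a Euclidean space, with kernel $k(x,y)=\ip{\varphi(x)}{\varphi(y)}$.
\begin{enumerate}
\item[(i)] $\|f-\sum_j\lambda_jh_j(g_0)\|_0\to0$.
\item[(ii)] $\sup_x\|\nabla^2\log E_{\theta^*,a}(x)\|_{\op}\to^p0$.
\item[(iii)] $\E\big\|\int\varphi\,(E_{\theta^*,a}-1-aH_{\theta^*})\,dP_0\big\|^2\le C\|k\|_0/N^2$, where $C$ does not depend on $\varphi$.
\item[(iv)] If $\|k\|_0=O(1)$, then $\frac\nu{\sqrt2}\big\|\int\varphi H_{\theta^*}\,dP_0\big\|^2=\ip kf_0+o_p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X,Y\sim P_0$ be independent, with coordinates $X_i,Y_i$, and put $S_j=\sum_i(X_iY_i/s_0)^j$. As formal power series,
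\[
\sum_jz^js_0^{-j}e_j(X\circ Y)=\exp\Big\{\sum_{j\ge1}(-1)^{j-1}z^jS_j/j\Big\}.
\]
The variable $S_1=g_0$ is bounded in each $L^i$. For $j\ge2$, Minkowski's inequality gives $\|S_j\|_{L^i}=O(p^{1-j/2})$. Since $\Sigma_0$ is diagonal, $\E S_2=1$, and the Poincar\'e inequality gives $\Var S_2=O(1/p)$. So $S_2\to1$ and $S_j\to0$ for $j\ge3$, in each $L^i$. Compare coefficients with $e^{zt-z^2/2}=\sum_jz^jh_j(t)/\sqrt{j!}$. Since $\chi(X)\to^p1$, part (i) follows.

\emph{Moment bounds.} Put $\epsilon_0=p^{L/2-1}/N\to0$ and $\mathbb B=\{x:|x|^2\le4Kp\}$. Write $\Gamma(x,z)=\chi(x)\sum_j\Gamma_j(x,z)$, where $\Gamma_j$ is a homogeneous polynomial of degree $j$ in $x$. For $x\in\mathbb B$, let
\[
B_x(z)=(|\ip xz|+|x\circ z|)/s_0.
\]
This function is $C$-Lipschitz in $z$ and has $P_0$-mean at most $C$. Hence $\int e^{cB_x^2}dP_0\le2$, uniformly in $x\in\mathbb B$. On the support of $\chi$ we have $B_x\le C\sqrt p$. Newton's identities give
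\[
|\Gamma_j(x,z)|\le CN^{-1}B_x(z)^j\chi(z)\le C\epsilon_0\{1+B_x(z)^2\}.
\]
Consequently, for all fixed $i,t\ge0$ and all large $N$,
\begin{equation}\label{eq:mom}
\sup_{x\in\mathbb B}\int|\Gamma_j(x,z)|^ie^{t|\Gamma_j(x,z)|}\,dP_0(z)\le C(i,t)N^{-i}.
\end{equation}
The same bound holds for $\Gamma$, with the supremum over all $x$.

Put $W(x)=\sum_iw_i\Gamma(x,Z_i)$, so that $H_{\theta^*}=H_\xi+W$. Since $\sum w_i=0$, each term may be centered without changing $W$. By \eqref{eq:mom}, the Marcinkiewicz--Zygmund inequality, and $e^u\le1+u+u^2e^{|u|}$,
\begin{equation}\label{eq:W}
\sup_x\|W(x)\|_{L^i}\le C(i)N^{-1/2},\qquad\sup_x\E e^{tW(x)}\le e^{C(t)/N}\quad(t\in\R\text{ fixed}).
\end{equation}
On $\mathbb B$ these bounds also hold with $\Gamma_j$ in place of $\Gamma$.

(ii) Write $H_{\theta^*}=\chi\sum_jF_j$, with $F_j$ homogeneous of degree $j$. At $x\in\mathbb B$, the Gaussian part of $F_j(x)$ has variance at most $Cp^{j/2}/N\le C\epsilon_0p$. With \eqref{eq:W}, for each fixed $t>0$ we eventually have
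\[
\E e^{\pm tF_j(x)}\le2e^{Ct^2\epsilon_0p}.
\]
By polarization, the operator norm of a symmetric $j$-linear form is at most $C(j)$ times the supremum of the modulus of its polynomial on the unit ball. Hence there is a net of at most $e^{Cp}$ points of $\mathbb B$ on which every homogeneous polynomial of degree $j$ attains half of its maximum modulus over $\mathbb B$. For any $\epsilon>0$, a union bound gives
\[
\mathbb P\Big(\sup_{\mathbb B}|F_j|>2\epsilon p\Big)\le4\exp\{(C-t\epsilon+Ct^2\epsilon_0)p\}.
\]
This tends to zero if $t$ is a large enough constant. By polarization again, $F_j$, $|\nabla F_j|$ and $\|\nabla^2F_j\|_{\op}$ are $o_p(p)$, $o_p(\sqrt p)$ and $o_p(1)$, uniformly on $\mathbb B$. We also have $|\nabla\chi|\le C/\sqrt p$ and $\|\nabla^2\chi\|_{\op}\le C/p$. Thus $\sup_x\|\nabla^2H_{\theta^*}\|_{\op}=o_p(1)$.

On $\mathbb B$, the polynomial $e_j(x\circ x)$ is $O(p^j)$, its gradient is $O(p^{j-1/2})$, and its Hessian is $O(p^{j-1})$ in operator norm. Hence the Hessian of $x\mapsto\Gamma(x,x)$ is $O(\epsilon_0)$. This proves (ii).

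(iii) Since $E_{\theta^*,a}=E_{\xi,a}e^{aW}$,
\[
E_{\theta^*,a}-1-aH_{\theta^*}=(E_{\xi,a}-1-aH_\xi)+a(E_{\xi,a}-1)W+E_{\xi,a}J,\qquad J=e^{aW}-1-aW.
\]
The field $H_\xi$ is Gaussian with covariance $\Gamma$ and is independent of $W$. The second moment kernels of the three terms are therefore
\[
e^{a^2\Gamma}-1-a^2\Gamma,\qquad a^2(e^{a^2\Gamma}-1)\,\E[W(x)W(y)],\qquad e^{a^2\Gamma}\,\E[J(x)J(y)],
\]
where $\Gamma=\Gamma(x,y)$. By \eqref{eq:W}, the two expectations are uniformly $O(N^{-1})$ and $O(N^{-2})$. By \eqref{eq:mom}, all three kernels then have $\|\cdot\|_0$ norm $O(N^{-2})$. A field $F$ with second moment kernel $\Gamma'$ satisfies
\[
\E\Big\|\int\varphi F\,dP_0\Big\|^2=\ip k{\Gamma'}_0\le\|k\|_0\|\Gamma'\|_0.
\]
This proves (iii).

(iv) Let $\mathcal F$ and $\mathcal K$ be the integral operators on $L^2(P_0)$ with kernels $f$ and $k$. By (i) and Lemma \ref{lem:wick}(ii), $\|f\|_0=O(1)$ and $\|\mathcal F\|_{\op}^4\le\tr\mathcal F^4\to0$. Hence
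\[
\E\Big\|\int\varphi W\,dP_0\Big\|^2\le\frac2\nu\tr(\mathcal K\mathcal F^2)\le\frac2\nu\|k\|_0\|\mathcal F\|_{\op}\|f\|_0=o(1/N).
\]
The vector $\int\varphi H_\xi\,dP_0$ is centered Gaussian. Its squared norm has mean $(\sqrt2/\nu)\ip kf_0$ and variance
\[
4\nu^{-2}\tr(\mathcal K\mathcal F\mathcal K\mathcal F)\le4\nu^{-2}\|k\|_0^2\|\mathcal F\|_{\op}^2=o(N^{-2}).
\]
This proves (iv).
\end{proof}

\end{document}
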